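\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pt}{\widetilde{P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large \bf A short proof of the product formula for hitting times \\
and fastest strong stationary times of skip-free chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{center}
{\sl ABSTRACT}
\end{center}

A Markov chain on $\{0, \dots, d\}$ is skip-free if it can move upward only one state at a time. By theorems of Brown and Shao (continuous time) and Fill (discrete time), the transform of its passage time from~$0$ to~$d$ is a product with one factor for each nontrivial eigenvalue. We prove this by multiplying the generating function by the claimed denominator. The coefficients below degree~$d$ vanish because the passage takes at least~$d$ steps, and those above degree~$d$ vanish by the Cayley--Hamilton theorem. No linear system is solved and no determinant is evaluated, and complex or repeated eigenvalues need no separate treatment.

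The argument is equally short in continuous time. It also gives Fill's formulas for fastest strong stationary times and for absorption times of general chains.

\medskip
\noindent
{\small \emph{AMS} 2020 \emph{subject classifications.} Primary 60J10; secondary 60J27, 60G40.}

\section{Introduction and summary}
\label{S:intro}

Call a Markov chain on the nonnegative integers \emph{skip-free} if it never jumps from a state~$i$ to a state above $i + 1$. Such a chain needs at least~$d$ jumps to travel from~$0$ to~$d$. We show that this observation and the Cayley--Hamilton theorem determine the distribution of the travel time in a few lines.

Until Section~\ref{S:general}, $X$ is a skip-free chain on $\{0, \dots, d\}$, $d \geq 1$, started at~$0$. It has generator $G = (g_{ij})$ in continuous time and transition matrix $P = (p_{ij})$ in discrete time, and we assume that $g_{i, i+1} > 0$ (respectively, $p_{i, i+1} > 0$) for $0 \leq i < d$. The rows of~$G$ sum to~$0$ and those of~$P$ sum to~$1$, so we may list the eigenvalues, with algebraic multiplicity, as
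$$
\nu_0, \dots, \nu_{d-1}, 0 \quad \text{for $-G$}, \qquad\qquad
\theta_0, \dots, \theta_{d-1}, 1 \quad \text{for $P$}.
$$

\begin{theorem}[Brown and Shao \cite{BS}]
\label{T:cont}
In continuous time, suppose that~$d$ is absorbing, and let~$T$ be the time at which~$X$ reaches~$d$. Then every $\nu_j$ has positive real part, and
\begin{equation}
\label{LT}
\EE\,e^{-uT} = \prod_{j=0}^{d-1} \frac{\nu_j}{\nu_j + u}, \qquad \re u \geq 0.
\end{equation}
Hence, when the $\nu_j$ are real, $T$ has the law of a sum of independent exponential random variables with rates $\nu_0, \dots, \nu_{d-1}$.
\end{theorem}

The discrete-time counterpart is the central result of Fill's paper~\cite{Fill}.

\begin{theorem}[Fill \cite{Fill}]
\label{T:disc}
In discrete time, suppose that~$d$ is absorbing, and let~$T$ be the time at which~$X$ reaches~$d$. Then every $\theta_j$ has modulus less than~$1$, and
\begin{equation}
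\label{pgf}
\EE\,u^T = \prod_{j=0}^{d-1} \frac{(1 - \theta_j) u}{1 - \theta_j u}, \qquad |u| \leq 1.
\end{equation}
Hence, when the $\theta_j$ are real and nonnegative, $T$ has the law of a sum of independent geometric random variables with success probabilities $1 - \theta_0, \dots, 1 - \theta_{d-1}$.
\end{theorem}

\begin{remark}
These theorems are often stated for an irreducible skip-free chain on all the nonnegative integers. Irreducibility forces each upward rate or probability to be positive, so stopping such a chain at~$d$ gives a chain~$X$ as above with the same hitting time.
\end{remark}

The same products describe the time to stationarity of an ergodic chain. The definitions are recalled in Section~\ref{S:SST}.

\begin{theorem}[Fill \cite{Fill}]
\label{T:SST}
Suppose that~$X$ is ergodic and that its time-reversal is stochastically monotone. Let~$T$ be a fastest strong stationary time for~$X$. Then
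\emph{(a)}~in continuous time, all the conclusions of Theorem~\ref{T:cont} hold; and
\emph{(b)}~in discrete time, all the conclusions of Theorem~\ref{T:disc} hold.
\end{theorem}

For birth-and-death chains, Theorem~\ref{T:cont} goes back to Karlin and McGregor~\cite{KM}. Several proofs are known in the skip-free case. Brown and Shao~\cite{BS} identify the coefficients in a spectral expansion. Abate and Whitt~\cite{AW} use recursively defined polynomials. Fill~\cite{Fill} intertwines~$P$ with a bidiagonal matrix, whose powers and resolvent he then analyzes. Hong and Zhou~\cite{HZ1} match a first-step recursion with a cofactor expansion by induction. The simplest earlier proof we know of is a second one by Hong and Zhou \cite[Theorem~1.1 and Corollary~1.1]{HZ2}. They derive a linear system for the transforms from all~$d$ starting states, solve it by Cramer's rule, evaluate the two resulting minors, and normalize at $u = 1$.

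Our proof keeps only the normalization. Put
\begin{equation}
\label{q}
q(u) := \prod_{j=0}^{d-1} (1 - \theta_j u) = \sum_{k=0}^d c_k u^k,
\qquad \text{so that} \qquad
\prod_{j=0}^{d-1} (x - \theta_j) = \sum_{k=0}^d c_k x^{d-k}.
\end{equation}
Formula~\eqref{pgf} says that the power series $q(u)\,\EE\,u^T$ is a monomial of degree~$d$, and we check this directly. The series has
\begin{enumerate}
\item[(i)] no terms of degree less than~$d$, because $T \geq d$;
\item[(ii)] no terms of degree greater than~$d$, by the Cayley--Hamilton theorem.
\end{enumerate}
Only one starting state is considered, and no auxiliary matrix is introduced. The location of the eigenvalues comes out of the calculation. Since first-step equations are not used, the calculation applies to strong stationary times just as it does to hitting times.

The only linear algebra needed is that $\prod_{k=0}^d (M - \lambda_k I) = 0$ for a complex matrix~$M$ with eigenvalues $\lambda_0, \dots, \lambda_d$. This too requires no determinant calculation: in a basis $v_0, \dots, v_d$ making~$M$ upper triangular with that diagonal, $M - \lambda_k I$ maps the span of $v_0, \dots, v_k$ into the span of $v_0, \dots, v_{k-1}$.

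Neither ingredient is new; our point is that nothing more is needed. Passing from a linear recurrence to a rational generating function is classical \cite[Theorem~4.1.1]{Stanley}. Fill~\cite{Fill} invokes Cayley--Hamilton for the last row of his intertwining, and Jerison~\cite{Jerison} uses the associated recurrence to bound mixing times. Fulman \cite[Proposition~5.1]{Fulman} uses the vanishing of the first few transition probabilities between distant states to determine the spectral expansion for a reversible chain. Closest in spirit is the theorem of Commault and Chemla~\cite{CC} on the Laplace transform of an absorption time: the degrees of its denominator and numerator differ by the least number of transient states visited. Formula~\eqref{LT} can also be deduced from that theorem. We rely on none of these results.

Theorem~\ref{T:disc} is proved in Section~\ref{S:disc}, Theorem~\ref{T:cont} in Section~\ref{S:cont}, and Theorem~\ref{T:SST} in Section~\ref{S:SST}. Section~\ref{S:general}, on which those proofs do not depend, removes the skip-free assumption. We deal only with distributions; for sample-path constructions of the independent summands in the birth-and-death case, see~\cite{DM} and~\cite{Fill}.

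\section{Proof of Theorem~\ref{T:disc}}
\label{S:disc}

The state~$d$ is absorbing and accessible from each of the finitely many states, so
\begin{equation}
\label{cdf}
T < \infty \text{ a.s.} \qquad \text{and} \qquad \PP(T \leq t) = P^t(0, d), \quad t = 0, 1, \dots.
\end{equation}
Thus $\PP(T = t) = [P^{t-1}(P - I)](0, d)$ for $t \geq 1$.

Consider the coefficient of~$u^t$ in $q(u)\,\EE\,u^T$. For $t < d$ it is zero, since $T \geq d$. For $t > d$ it is, by~\eqref{q} and the Cayley--Hamilton theorem,
\begin{equation}
\label{key}
\sum_{k=0}^d c_k\,\PP(T = t - k)
= \Bigl[ P^{t-d-1} (P - I) \prod_{j=0}^{d-1} (P - \theta_j I) \Bigr](0, d) = 0.
\end{equation}
Therefore
$$
q(u)\,\EE\,u^T = c\,u^d \quad \text{for $|u| \leq 1$}, \qquad \text{where } c = \PP(T = d) > 0.
$$
Setting $u = 1$ gives $c = q(1)$. The identity, together with $q(0) = 1$, also shows that~$q$ has no zero in the closed unit disk; that is, $|\theta_j| < 1$ for all~$j$. Dividing by $q(u)$ gives~\eqref{pgf}. When $0 \leq \theta_j < 1$, the $j$th factor there is the generating function of the geometric distribution on $\{1, 2, \dots\}$ with success probability $1 - \theta_j$. \qed

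\section{Proof of Theorem~\ref{T:cont}}
\label{S:cont}

In continuous time, derivatives take the place of shifts. As before,
\begin{equation}
\label{cdfcont}
T < \infty \text{ a.s.} \qquad \text{and} \qquad F(t) := \PP(T \leq t) = e^{tG}(0, d), \quad t \geq 0.
\end{equation}
Each derivative $F^{(k)}(t) = (e^{tG} G^k)(0, d)$ is bounded, since $e^{tG}$ is stochastic. By the skip-free property, $F^{(k)}(0) = G^k(0, d)$ is zero for $k < d$ and equals $c := g_{01} \cdots g_{d-1, d} > 0$ for $k = d$.

Let $r(x) := \prod_{j=0}^{d-1} (x + \nu_j)$. The Cayley--Hamilton theorem gives $G\,r(G) = 0$, so the function $r(\frac{\mathrm{d}}{\mathrm{d}t}) F$ has derivative zero. It is therefore constantly equal to its value at~$0$, which is~$c$. For $\re u > 0$, integration by parts produces no boundary terms and yields
$$
c = \int_0^\infty u e^{-ut} \bigl[ r(\tfrac{\mathrm{d}}{\mathrm{d}t}) F \bigr](t)\,\mathrm{d}t
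= r(u) \int_0^\infty u e^{-ut} F(t)\,\mathrm{d}t
= r(u)\,\EE\,e^{-uT}.
$$
By bounded convergence, $c = r(u)\,\EE\,e^{-uT}$ whenever $\re u \geq 0$. Setting $u = 0$ gives $c = r(0)$. The identity also shows that~$r$ has no zero with $\re u \geq 0$; that is, $\re \nu_j > 0$ for all~$j$. Dividing by $r(u)$ gives~\eqref{LT}. When $\nu_j$ is real, the $j$th factor there is the Laplace transform of the exponential distribution with rate~$\nu_j$. \qed

\section{Proof of Theorem~\ref{T:SST}}
\label{S:SST}

We treat both parts together. Write $P_t$ for $P^t$ or $e^{tG}$, let~$\pi$ be the stationary distribution, and let $\Pt_t(x, y) := \pi(y) P_t(y, x) / \pi(x)$ be the transition function of the time-reversal. Stochastic monotonicity of the reversal means that each $\Pt_t$ maps nonincreasing functions to nonincreasing functions.

A \emph{strong stationary time} is a randomized stopping time~$T$ such that $X_T$ has law~$\pi$ and is independent of~$T$. We use the standard description of the fastest such times, due to Aldous and Diaconis~\cite{AD} in discrete time and to Fill~\cite{TTS} in continuous time. For any finite ergodic chain started at~$0$, every strong stationary time satisfies
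$$
\PP(T \leq t) \leq \min_x \frac{P_t(0, x)}{\pi(x)} \qquad \text{for all $t$},
$$
and some strong stationary time achieves equality for all~$t$. Those that do are the \emph{fastest} ones.

We locate the minimum as in \cite[Section~4]{Fill}. The indicator of $\{0\}$ is nonincreasing, so $P_t(0, x) / \pi(x) = \Pt_t(x, 0) / \pi(0)$ is nonincreasing in~$x$. A fastest~$T$ therefore satisfies
$$
\PP(T \leq t) = P_t(0, d) / \pi(d) \qquad \text{for all $t$}.
$$
The right side tends to~$1$ by ergodicity, so $T < \infty$ a.s. In discrete time it vanishes for $t < d$ and is positive for $t = d$, so $T \geq d$ a.s.\ and $\PP(T = d) > 0$.

Thus \eqref{cdf} or~\eqref{cdfcont} holds with an extra factor $1 / \pi(d)$. Absorption was used in Sections \ref{S:disc} and~\ref{S:cont} only to obtain those two statements. The extra factor leaves every vanishing quantity zero and the constant~$c$ positive, so both proofs apply as written. \qed

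\section{General chains}
\label{S:general}

Step~(ii) made no use of the skip-free property. We now record what it gives alone.

Let~$X$ be a discrete-time chain on any finite set, with transition matrix~$P$ and initial distribution~$m$ (a row vector). Suppose that some state, still called~$d$, is absorbing and accessible from every state, and let~$T$ be its hitting time. Let $\theta_0, \dots, \theta_{n-1}$ be any complex numbers different from~$1$ such that
\begin{equation}
\label{ann}
(P - I) \prod_{j=0}^{n-1} (P - \theta_j I) = 0.
\end{equation}
Since $P^t$ converges to a matrix of rank one, the eigenvalue~$1$ is simple. So one may take the remaining roots of either the characteristic or the minimal polynomial of~$P$. For $0 \leq k \leq n$, put
$$
q_k(u) := \prod_{j<k} (1 - \theta_j u), \qquad
w_k(u) := \prod_{j<k} \frac{(1 - \theta_j) u}{1 - \theta_j u}, \qquad
Q_k := \prod_{j<k} \frac{P - \theta_j I}{1 - \theta_j}.
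$$
For the characteristic polynomial, part~(a) of the next theorem is the generating-function formula of \cite[Theorem~5.2]{Fill}.

\begin{theorem}
\label{T:general}
The following hold as statements about power series in~$u$.

\noindent
\emph{(a)} We have $\EE\,u^T = \sum_{k=0}^n a_k w_k(u)$, where $a_0 + \dots + a_k = (m Q_k)(d)$ for $0 \leq k \leq n$.

\noindent
\emph{(b)} The product formula $\EE\,u^T = w_n(u)$ holds if and only if $T \geq n$ a.s.
\end{theorem}

\begin{proof}
Here $\PP(T \leq t) = (m P^t)(d)$. The calculation~\eqref{key}, with~\eqref{ann} in place of Cayley--Hamilton, shows that $q_n(u)\,\EE\,u^T$ is a polynomial of degree at most~$n$. The polynomials $q_n w_k$, $0 \leq k \leq n$, form a basis for the space of such polynomials, since the $k$th vanishes at~$0$ to order exactly~$k$. Hence $\EE\,u^T = \sum_i a_i w_i(u)$ for some $a_0, \dots, a_n$. Evaluating the polynomials at $u = 1$ shows that $\sum_i a_i = 1$. Now $T \geq n$ a.s.\ if and only if $a_0 = \dots = a_{n-1} = 0$, which proves~(b).

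To identify the~$a_i$, multiply the expansion by $q_k(u) / (1 - u)$ and compare coefficients of~$u^k$. On the left, $\EE\,u^T / (1 - u) = \sum_t (m P^t)(d)\,u^t$, so we get $q_k(1)\,(m Q_k)(d)$. On the right, the terms with $i > k$ contribute nothing. For $i \leq k$, the product $q_k w_i$ is a polynomial of degree at most~$k$, so the coefficient of~$u^k$ in $q_k w_i / (1 - u)$ is $(q_k w_i)(1) = q_k(1)$. Canceling $q_k(1) \neq 0$ proves~(a).
\end{proof}

\begin{remark}
We have $a_0 = m(d)$. Since $Q_{k+1} - Q_k = Q_k (P - I) / (1 - \theta_k)$, we also have
$$
a_{k+1} = \frac{1}{1 - \theta_k} \sum_{x \neq d} (m Q_k)(x)\,p_{xd}, \qquad 0 \leq k < n.
$$
If every $\theta_j$ lies in $[0, 1)$ and every $Q_k$ has nonnegative entries, the $a_k$ are therefore probabilities. This recovers Fill's conclusion that the law of~$T$ is then a mixture of convolutions of geometric distributions.
\end{remark}

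\begin{thebibliography}{99}

\bibitem{AW}
Abate, J.\ and Whitt, W.\ \
Spectral theory for skip-free Markov chains.
\emph{Probab.\ Eng.\ Inform.\ Sci.} {\bf 3} (1989), 77--88.

\bibitem{AD}
Aldous, D.\ and Diaconis, P.\ \
Strong uniform times and finite random walks.
\emph{Adv.\ in Appl.\ Math.} {\bf 8} (1987), 69--97.

\bibitem{BS}
Brown, M.\ and Shao, Y.~S.\ \
Identifying coefficients in the spectral representation for first passage time distributions.
\emph{Probab.\ Eng.\ Inform.\ Sci.} {\bf 1} (1987), 69--74.

\bibitem{CC}
Commault, C.\ and Chemla, J.-P.\ \
An invariant of representations of phase-type distributions and some applications.
\emph{J.\ Appl.\ Probab.} {\bf 33} (1996), 368--381.

\bibitem{DM}
Diaconis, P.\ and Miclo, L.\ \
On times to quasi-stationarity for birth and death processes.
\emph{J.\ Theoret.\ Probab.} {\bf 22} (2009), 558--586.

\bibitem{TTS}
Fill, J.~A.\ \
Time to stationarity for a continuous-time Markov chain.
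\emph{Probab.\ Eng.\ Inform.\ Sci.} {\bf 5} (1991), 61--76.

\bibitem{Fill}
Fill, J.~A.\ \
On hitting times and fastest strong stationary times for skip-free and more general chains.
\emph{J.\ Theoret.\ Probab.} {\bf 22} (2009), 587--600. arXiv:0708.4258.

\bibitem{Fulman}
Fulman, J.\ \
Separation cutoffs for random walk on irreducible representations.
arXiv:math/0703291 (2007).

\bibitem{HZ1}
Hong, W.\ and Zhou, K.\ \
Hitting time distribution for skip-free Markov chains: A simple proof.
arXiv:1301.7180 (2013).

\bibitem{HZ2}
Hong, W.\ and Zhou, K.\ \
A note on the passage time of finite state Markov chains.
arXiv:1302.5987 (2013).

\bibitem{Jerison}
Jerison, D.\ \
General mixing time bounds for finite Markov chains via the absolute spectral gap.
arXiv:1310.8021 (2013).

\bibitem{KM}
Karlin, S.\ and McGregor, J.\ \
Coincidence properties of birth and death processes.
\emph{Pacific J.\ Math.} {\bf 9} (1959), 1109--1140.

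\bibitem{Stanley}
Stanley, R.~P.\ \
\emph{Enumerative Combinatorics}, Volume~1, second edition.
Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
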